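\documentclass[12pt]{article}
\usepackage{amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\C{\mathbf{C}}
\def\R{\mathbf{R}}
\def\bC{\overline{\mathbf{C}}}
\def\Q{\mathcal{Q}}
\def\im{\operatorname{Im}}
\def\re{\operatorname{Re}}
\def\dist{\operatorname{dist}}
\title{Picard sets of Hausdorff dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that Picard's great theorem holds for functions meromorphic outside certain Cantor sets of Hausdorff dimension one, which is the largest dimension possible.

AMS 2020 Subj. Class: 30D35, 30D30, 30D60.
\end{abstract}

\section{Introduction and results}

Near an isolated essential singularity a meromorphic function omits at most two values. For non-isolated singularities this may fail even when the singular set is very small. Matsumoto~\cite{M1} showed that uncountably many values can be omitted although the singular set has logarithmic capacity zero. The study of the sets for which Picard's theorem remains true was begun by Lehto~\cite{Le}.

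Let $E\subset\C$ be compact and totally disconnected, let $W$ be open and let $f$ be meromorphic in $W\setminus E$. A point $\zeta\in E\cap W$ is an \emph{essential singularity} of $f$ if $f$ has no meromorphic continuation to a neighborhood of~$\zeta$. We call $E$ a \emph{Picard set} if every $f$ meromorphic in $\bC\setminus E$ omits at most two values in $W\setminus E$ whenever $W$ is a neighborhood of an essential singularity of~$f$. Two weaker definitions are also in use. One counts only the values omitted in all of $\bC\setminus E$, and the other considers only functions which are singular at every point of~$E$; see \cite{M3,T1}. The sets constructed below are Picard sets in all three senses.

Lehto proved that sufficiently sparse convergent sequences, together with their limit, are Picard sets in his sense. Carleson~\cite{Ca} found a set of positive capacity outside which every meromorphic function omitting four values is rational. Perfect Picard sets were first obtained by Matsumoto~\cite{M2}, with the last of the above definitions; see \cite{M3,T1,MK} for later work. Omitted values outside sets of positive dimension were studied by Toppila~\cite{T2} and by J\"arvi and Vuorinen~\cite{JV}. The perfect Picard sets that we know from the literature are Cantor sets whose successive ratios tend to zero. Such sets can have positive capacity, but their Hausdorff dimension is zero.

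In the other direction, a Picard set must be removable for bounded holomorphic functions. Hence its dimension is at most~$1$, and if it lies on a smooth curve, then its length is zero; see~\cite{Y}. This leaves the question of how large a Picard set can be. We show that the bound $1$ is attained.

A compact set $K\subset\R$ will be called \emph{admissible} if
\begin{itemize}
\item[(A)] $\displaystyle\int_{\R}\log^+\frac{1}{\dist(x,K)}\,dx<\infty$;
\item[(B)] there exists $c\in(0,1)$ such that, for every $\delta>0$, the set $K$ can be covered by finitely many closed intervals $I_j$ with $0<|I_j|<\delta$ which remain pairwise disjoint when each $I_j$ is prolonged by $c|I_j|$ at both ends.
\end{itemize}
Here (A) is the familiar Beurling--Carleson condition. It implies that $K$ has length zero. The middle-thirds Cantor set is admissible, as are many sets of dimension~$1$.

\begin{theorem}\label{t1}
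If $K$ is admissible, then $\{e^{(1+i)t}\colon t\in K\}$ is a Picard set.
\end{theorem}

\begin{corollary}
The Hausdorff dimensions of Picard sets are exactly the numbers in $[0,1]$. Moreover, let $h$ be continuous and strictly increasing on $[0,1]$, with $h(0)=0$, with $h(t)/t$ non-increasing, and with
\begin{equation}\label{gauge}
\int_0^1\frac{dt}{h(t)}<\infty .
\end{equation}
Then some Cantor set of positive Hausdorff $h$-measure is a Picard set.
\end{corollary}

The spiral in Theorem~\ref{t1} cannot be replaced by a line. Indeed, the middle-thirds set itself is not a Picard set; see Remark~\ref{r1}.

The definition of a Picard set concerns functions defined on all of $\bC\setminus E$. With a different curve we obtain a purely local statement, for sets of the same size. Put
\begin{equation}\label{phi0}
\varphi_0(x)=\sum_{k=1}^\infty \exp(-2^k/k)\cos(2^kx).
\end{equation}

\begin{theorem}\label{t2}
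Let $K$ be admissible, let $E=\{x+i\varphi_0(x)\colon x\in K\}$ and let $W\subset\C$ be open. Then every function meromorphic in $W\setminus E$ which omits three values has a meromorphic continuation to~$W$.
\end{theorem}

Both theorems follow from one result about quasianalytic curves. Denote by $\Q$ the Denjoy class. It consists of the smooth functions $\psi$ on open subsets of $\R$ or $\R^2$ which on every compact subset satisfy
\begin{equation}\label{Q}
|\partial^\alpha\psi|\leq C^{n+1}\,n!\,(\log(n+e))^n,\qquad n=|\alpha|\geq0,
\end{equation}
with some constant $C$. This class contains the real analytic functions and is closed under sums, products, differentiation and composition. It is quasianalytic: if $\psi\in\Q$ on an interval, and $\psi$ vanishes at one point together with all its derivatives, then $\psi\equiv0$. For these facts see, for example, \cite[Section~1]{Th}.

By a \emph{$\Q$-arc} we mean a smoothly embedded open arc in $\C$ which near each of its points is, after a rigid motion, the graph of a function in~$\Q$. Analytic arcs are $\Q$-arcs. Conditions (A) and (B) pass to compact subsets and are preserved by diffeomorphisms between open intervals. So we may speak of admissible subsets of an arc.

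\begin{theorem}\label{t3}
Let $E$ be an admissible subset of a $\Q$-arc $\Gamma$ and let $W$ be a neighborhood of $\zeta\in E$. Suppose that $f$ is holomorphic in $W\setminus E$, omits $0$ and $1$, and has an essential singularity at~$\zeta$. Then $f$ is real at all points of $\Gamma\setminus E$ sufficiently close to~$\zeta$.
\end{theorem}

The constructions of Carleson and Matsumoto use annuli of large modulus in the complement of $E$. Here the moduli may be small, and we use the shape of the curve instead. We approximate $f$ by functions whose zeros and poles lie on $\Gamma$. The direction of a chord of $\Gamma$, taken modulo $\pi$, depends smoothly on its endpoints, even when they coincide. It will follow that $\arg f$, taken modulo $\pi$, extends from $\Gamma\setminus E$ to a quasianalytic function on~$\Gamma$. If $f$ is not real on the curve, this keeps $f$ so far from the value $1$ that the singularity can be removed.

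Meromorphic functions in the plane with three values distributed on lines or rays were studied by Edrei~\cite{Ed}. The first step of our proof is a local form of a known principle: a logarithmic integral condition forces a function omitting three values to be of bounded type. See Eremenko, Kulikov and Sodin~\cite{EKS} for this principle and its history.

\section{Proof of the theorems}

We use two classical results. Landau's theorem (see~\cite{He}) says that if $F$ is holomorphic and omits $0$ and $1$ in the disk of radius $r$ around $z$, then
\begin{equation}\label{landau}
r|F'(z)|\leq 2|F(z)|\left(\big|\log|F(z)|\big|+A_0\right),
\end{equation}
where $A_0$ is an absolute constant. Painlev\'e's theorem (see~\cite{Y}) says that compact sets of length zero are removable for bounded holomorphic functions.

\medskip
\noindent\emph{Proof of Theorem~\ref{t3}.}
We may assume that $\zeta=0$ and that near $0$ the arc $\Gamma$ is given by
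$$\gamma(x)=x+i\varphi(x),\qquad \varphi\in\Q,\quad\varphi(0)=0.$$
Throughout this proof $x$ and $y$ are the coordinates defined by
$$z=\gamma(x)+iy.$$
The map $(x,y)\mapsto z$ is locally bi-Lipschitz and preserves area and orientation. Since $E$ has length zero, we can choose
$$D=\{z\colon a<x<b,\ |y|<y_0\},\qquad -1<a<0<b<1,\quad 0<y_0<1,$$
such that $\overline D\subset W$ and $\partial D\cap E=\emptyset$, the function $\varphi$ is defined near $[a,b]$, and $\Gamma\cap\overline D=\gamma([a,b])$. Then $E\cap D=\gamma(K)$ with an admissible set $K\subset(a,b)$ containing $0$. The set $D\setminus E$ is connected. In $\overline D$ the distance from $z$ to $E\cap D$ is comparable to
$$d(z)=|y|+\dist(x,K).$$
We write $C$ for constants which may change from line to line. They never depend on the parameters $\varepsilon$ and $\delta$ introduced below.

Put
$$g=\frac{f'}{f},\quad F=\frac1{1-f},\quad u=\log\left(2+|f|^2+|f|^{-2}\right),\quad v=\log(e+|F|).$$
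Both $f$ and $F$ omit $0$, $1$ and $\infty$. So at each $z\in\overline D\setminus E$ we can apply \eqref{landau} to them, with $r$ a fixed small multiple of $d(z)$. We have
$$1+\big|\log|f|\big|\leq 2u,\qquad |\nabla u|\leq2|g|,\qquad \Delta u=\frac{8|f'|^2}{(1+|f|^2)^2},$$
and $|\nabla v|\leq|F'|/(e+|F|)$. It follows that in $\overline D\setminus E$
\begin{equation}\label{basic}
|g|\leq \frac{Cu}{d},\qquad |\nabla\log u|+|\nabla\log v|\leq\frac Cd,\qquad 0\leq\Delta u\leq\frac{C}{d^2}.
\end{equation}
Integrating the second inequality along vertical segments starting at $y=\pm y_0$, we obtain $u\leq C|y|^{-C}$. Hence there is an integer $p\geq1$ such that
\begin{equation}\label{power}
|g(z)|\leq C|y|^{-p},\qquad z\in\overline D,\ y\neq0.
\end{equation}

First we show that
\begin{equation}\label{L1}
\int_a^b u(\gamma(x))\,dx<\infty .
\end{equation}
Let $A=1+\max_{[a,b]}|\varphi''|$. For $0<\varepsilon<y_0$ we consider the function $w=e^{A(y-\varepsilon)}-1$ in $D_\varepsilon=\{z\in D\colon y>\varepsilon\}$. There we have $0\leq w\leq Cy$. Since $y=\im z-\varphi(\re z)$, we also have
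$$\Delta w=e^{A(y-\varepsilon)}\left(A^2(1+\varphi'(x)^2)-A\varphi''(x)\right)\geq0.$$
We apply Green's formula
$$\int_{\partial D_\varepsilon}\left(w\frac{\partial u}{\partial n}-u\frac{\partial w}{\partial n}\right)ds=\iint_{D_\varepsilon}(w\Delta u-u\Delta w)\,dx\,dy,$$
where $n$ is the outer normal. On the lower side of $D_\varepsilon$ we have $w=0$ and $\partial w/\partial n\leq-1$. The other three sides lie in $\partial D$, where $u$ and $\nabla u$ are bounded. Thus \eqref{basic} gives
\begin{align*}
\int_a^bu(\gamma(x)+i\varepsilon)\,dx
&\leq C+C\int_a^b\int_0^{y_0}\frac{y\,dy\,dx}{(y+\dist(x,K))^2}\\
&\leq C+C\int_a^b\log\left(1+\frac{y_0}{\dist(x,K)}\right)dx .
\end{align*}
The last integral is finite by (A). Letting $\varepsilon\to0$ we obtain \eqref{L1} from Fatou's lemma.

Next we surround $E\cap D$ by small contours. For each small $\delta>0$ we choose intervals $I_j$ as in (B), discard those which do not meet $K$, and pick $t_j\in I_j\cap K$. The dependence on $\delta$ is suppressed in this notation. Let $I_j'$ be the interval $I_j$ prolonged by $c|I_j|/2$ at both ends, and let $x_j$ be its right endpoint. Let $J_j$ be the interval of length $c|I_j|/2$ centered at $x_j$, and put
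$$B_j=\{z\colon x\in I_j',\ |y|\leq|I_j|\},\qquad z_j=\gamma(t_j).$$
For small $\delta$ the $B_j$ are disjoint compact subsets of $D$ whose interiors cover $E\cap D$. We orient their boundaries positively.

The set $X_j=\partial B_j\cup\gamma(J_j)$ is connected and has length at most $C|I_j|$. By (B) we have $d\geq c|I_j|/4$ on $X_j$. Therefore \eqref{basic} yields
\begin{equation}\label{harnack}
\max_{X_j}u\leq C\min_{X_j}u,\qquad \max_{X_j}v\leq C\min_{X_j}v,
\end{equation}
and hence
$$|I_j|\int_{\partial B_j}|g|\,|dz|\leq C|I_j|\max_{X_j}u\leq C\int_{J_j}u(\gamma(x))\,dx.$$
The intervals $J_j$ are disjoint and lie in the $2\delta$-neighborhood of $K$, whose measure tends to $0$ with $\delta$. So \eqref{L1} implies that
\begin{equation}\label{eta}
\eta(\delta):=\sum_j|I_j|\int_{\partial B_j}|g|\,|dz|\to0,\qquad\delta\to0 .
\end{equation}

Now we approximate $f$. Let $H$ be a holomorphic function in $D$ with
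$$H'(z)=\frac1{2\pi i}\int_{\partial D}\frac{g(\xi)}{\xi-z}\,d\xi,$$
and consider the integers
$$m_j=\frac1{2\pi i}\int_{\partial B_j}g(\xi)\,d\xi .$$
For $z\in D\setminus\bigcup_jB_j$, Cauchy's formula gives
$$g(z)-H'(z)-\sum_j\frac{m_j}{z-z_j}=\frac1{2\pi i}\sum_j\int_{\partial B_j}\frac{(\xi-z_j)g(\xi)}{(z-\xi)(z-z_j)}\,d\xi .$$
On each compact subset of $D\setminus E$ the right side is $O(\eta(\delta))$. Put
\begin{equation}\label{fdelta}
f_\delta(z)=\lambda_\delta\, e^{H(z)}\prod_j(z-z_j)^{m_j},
\end{equation}
where the constant $\lambda_\delta\neq0$ is chosen so that $f_\delta=f$ at a fixed point of $D\setminus E$. We have just seen that $f_\delta'/f_\delta\to f'/f$ locally uniformly in $D\setminus E$. As this set is connected, integration along paths shows that
\begin{equation}\label{conv}
f_\delta(z)\to f(z),\qquad\delta\to0,\quad z\in D\setminus E.
\end{equation}

We have no bound for $\sum_j|m_j|$. Instead we prove that every $\psi\in C^\infty[a,b]$ satisfies
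\begin{equation}\label{distr}
\Big|\sum_jm_j\psi(t_j)\Big|\leq C\|\psi\|,\qquad\text{where}\quad\|\psi\|=\max_{0\leq k\leq p+1}\max_{[a,b]}|\psi^{(k)}|
\end{equation}
and $C$ is independent of $\psi$. For this we use the standard device of an almost analytic extension. With $L=\gamma'(x)^{-1}\,d/dx$ we put
$$\Psi(z)=\sum_{k=0}^p\frac{(iy)^k}{k!}(L^k\psi)(x).$$
Since $dz=\gamma'(x)\,dx+i\,dy$, we find that
$$d\Psi\wedge dz=(i\Psi_x-\gamma'\Psi_y)\,dx\wedge dy=i\gamma'(x)\frac{(iy)^p}{p!}(L^{p+1}\psi)(x)\,dx\wedge dy.$$
By \eqref{power}, the coefficient of the form $d(g\Psi\,dz)=g\,d\Psi\wedge dz$ is thus bounded by $C\|\psi\|$. Also $|g\Psi|\leq C\|\psi\|$ on $\partial D$. Stokes' formula in $D\setminus\bigcup_jB_j$ now gives
$$\Big|\sum_j\int_{\partial B_j}g\Psi\,dz\Big|\leq C\|\psi\|.$$
On $\partial B_j$ we have $|\Psi-\psi(t_j)|\leq C|I_j|\,\|\psi\|$. Replacing $\Psi$ by $\psi(t_j)$ in the $j$-th integral therefore changes the sum by at most $C\eta(\delta)\|\psi\|$. This proves \eqref{distr}.

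We can now describe the argument of $f$ on the curve. The function
$$\kappa(x,t)=\arctan\int_0^1\varphi'(t+s(x-t))\,ds$$
belongs to $\Q$ in a neighborhood of $[a,b]^2$, because each derivative of order $n$ of the integral is bounded by $\max|\varphi^{(n+1)}|$. We have
$$\gamma(x)-\gamma(t)=(x-t)(1+i\tan\kappa(x,t))\in e^{i\kappa(x,t)}\R .$$
Put $S_\delta(x)=\sum_jm_j\kappa(x,t_j)$ and $\theta_\delta=\arg\lambda_\delta\in[0,2\pi)$. Since the $m_j$ are integers, \eqref{fdelta} shows that
\begin{equation}\label{argdelta}
f_\delta(\gamma(x))\in\exp\big(i\theta_\delta+i\im H(\gamma(x))+iS_\delta(x)\big)\R,\qquad x\in(a,b)\setminus K.
\end{equation}
The finitely many functions $\partial_t^k\kappa$ with $0\leq k\leq p+1$ belong to $\Q$. Applying \eqref{distr} to $\psi(t)=\partial_x^n\kappa(x,t)$, we obtain
$$|S_\delta^{(n)}(x)|\leq C^{n+1}n!\,(\log(n+e))^n,\qquad x\in[a,b],\quad n\geq0,$$
with $C$ independent of $n$ and $\delta$. By the Arzel\`a--Ascoli theorem there is a sequence $\delta\to0$ along which $S_\delta$ converges with all its derivatives. The limit $S$ satisfies the same bounds, so $S\in\Q$. We may also assume that $\theta_\delta$ has a limit $\theta$. Then
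$$\Phi=\theta+\im H\circ\gamma+S$$
is a real function of class $\Q$ on the whole interval $(a,b)$. By \eqref{conv} and \eqref{argdelta},
\begin{equation}\label{arg}
f(\gamma(x))\in e^{i\Phi(x)}\R,\qquad x\in(a,b)\setminus K.
\end{equation}

It remains to show that $\sin\Phi\equiv0$. Suppose that this is false. Since $\sin\Phi\in\Q$, quasianalyticity yields an integer $m\geq0$ and an interval $[a',b']\subset(a,b)$ with $a'<0<b'$ on which $|\sin\Phi(x)|\geq|x|^m/C$. We may assume that $a',b'\notin K$. The distance from $1$ to the line $e^{i\Phi}\R$ is $|\sin\Phi|$, so \eqref{arg} gives
\begin{equation}\label{Fcurve}
|F(\gamma(x))|\leq C|x|^{-m},\qquad x\in[a',b']\setminus K.
\end{equation}
Let $D'=\{z\in D\colon a'<x<b'\}$. For small $\delta$, each $B_j$ is either contained in $D'$ or disjoint from $\overline{D'}$. In the first case \eqref{harnack} and \eqref{Fcurve} show that
$$|F(z)|\leq\big(e+|F(\gamma(x_j))|\big)^C\leq C|x_j|^{-N},\qquad z\in\partial B_j,$$
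with an integer $N\geq0$ independent of $j$ and $\delta$. As $0\in K$, we have $|x_j|\geq c|I_j|/2$, and so $|z|\leq C|x_j|$ on $\partial B_j$. Thus $|z^NF(z)|\leq C$ on these contours. The same holds on $\partial D'$, and hence in $D'\setminus\bigcup_jB_j$ by the maximum principle.

Letting $\delta\to0$ we see that $z^NF(z)$ is bounded in $D'\setminus E$. By Painlev\'e's theorem it has a holomorphic continuation to $D'$. Then $f=1-1/F$ is meromorphic in $D'$, contrary to our hypothesis. So $\sin\Phi\equiv0$, and the theorem follows from \eqref{arg}. \qed

\medskip
\noindent\emph{Proof of Theorem~\ref{t1}.}
The set $E=\{e^{(1+i)t}\colon t\in K\}$ is an admissible subset of the analytic arc $\Gamma=\{e^{(1+i)t}\colon t\in\R\}$. Suppose that $f$ is meromorphic in $\bC\setminus E$ and omits three values near an essential singularity. After composing $f$ with a M\"obius transformation we may assume that these values are $0$, $1$ and $\infty$. By Theorem~\ref{t3}, the function
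$$G(t)=f(e^{(1+i)t})$$
is real on some interval in $\R\setminus K$.

The periods of $e^{(1+i)t}$ are the integer multiples of $\pi(1+i)$. Hence $G$ is meromorphic in $\{t\colon|\im t|<\pi\}\setminus K$. This set is connected and symmetric with respect to $\R$, so $G(\bar t)=\overline{G(t)}$ throughout it. Thus $f$ takes only values in $\R\cup\{\infty\}$ on all of $\Gamma\setminus E$.

But $0\notin E$, so $f$ is meromorphic and non-constant near $0$. Replacing $f$ by $1/f$ if necessary, we have $f(0)\in\R$ and $f(z)-f(0)\sim\alpha z^k$ as $z\to0$, with $\alpha\neq0$ and $k\geq1$. It follows that
$$0=e^{-kt}\im G(t)=\im(\alpha e^{ikt})+o(1),\qquad t\to-\infty,$$
which is impossible. \qed

\medskip
\noindent\emph{Proof of Theorem~\ref{t2}.}
Lacunary series such as \eqref{phi0} are the classical examples of quasianalytic functions which are nowhere analytic. We check both properties.

Put $s_k=2^k/(2k)$. There is an absolute constant $C_0\geq1$ such that $2^{kn}e^{-s_k}\leq1$ for $k\geq C_0\log(n+e)$. For the remaining $k$ we use
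$$2^{kn}e^{-s_k}=(2k)^ns_k^ne^{-s_k}\leq(2k)^nn!.$$
Therefore
$$|\varphi_0^{(n)}|\leq\sum_{k=1}^\infty2^{kn}e^{-2s_k}\leq(2C_0\log(n+e))^nn!\sum_{k=1}^\infty e^{-s_k},$$
so that $\varphi_0\in\Q$.

For every dyadic rational $r$, the difference $\varphi_0(x+2\pi r)-\varphi_0(x)$ is a trigonometric polynomial. If $\varphi_0$ were analytic on some interval, it would thus be analytic on $\R$. Its Fourier coefficients would then decay exponentially, which they do not.

Now let $f$ be as in the theorem, with omitted values $0$, $1$ and $\infty$, and suppose that it has an essential singularity $\zeta\in E\cap W$. Let $V\subset W$ be a small disk around $\zeta$. Then $f$ is non-constant in the connected set $V\setminus E$. By Theorem~\ref{t3} it is real on a subarc of the graph of $\varphi_0$ lying in $V\setminus E$. Near a point of this subarc where $f'\neq0$, the graph coincides with the analytic arc $f^{-1}(\R)$. So $\varphi_0$ is analytic on an interval, a contradiction. \qed

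\medskip
\noindent\emph{Proof of the Corollary.}
Let $L_0>L_1>\dots>0$. Starting from $[0,L_0]$ and removing middle intervals, we form the Cantor set $K$ whose $n$-th generation consists of $2^n$ intervals of length $l_n=2^{-n}L_n$. We claim that $K$ is admissible if
\begin{equation}\label{cantor}
\sum_nL_n<\infty\qquad\text{and}\qquad\liminf_{n\to\infty}\frac{L_n}{L_{n-1}}<1.
\end{equation}
The set where $\dist(x,K)<4^{-n}$ has measure at most $L_n+2^{1-n}$. Summing over $n$ gives (A).

To prove (B), note that for some $c_0\in(0,1)$ and infinitely many $n$ the gaps created at the $n$-th step have length at least $c_0l_n$. For such $n$ we join two neighboring intervals of generation $n$ whenever their distance is less than $c_0l_n$. Each interval is joined to at most one other. We obtain a cover of $K$ by intervals of length at most $3l_n$ whose mutual distances are at least $c_0l_n$. So (B) holds with $c=c_0/7$.

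The choice $l_n=2^{-n/s}$ gives an admissible set of any dimension $s\in(0,1)$.

Now let $h$ be as in the Corollary, normalized by $h(1)=1$. Define $\tau_n$ by $h(\tau_n)=2^{-n}$. The sequence $T_n=2^n\tau_n=\tau_n/h(\tau_n)$ is non-increasing. Hence $\tau_{n+1}\leq\tau_n/2$ and
$$\sum_{n=0}^\infty T_n\leq2\sum_{n=0}^\infty2^n(\tau_n-\tau_{n+1})\leq2\int_0^1\frac{dt}{h(t)}<\infty .$$
By Cauchy's condensation test, $\sum_k2^kT_{2^k}<\infty$. In particular, we have $\liminf_k T_{2^k}/T_{2^{k-1}}\leq\frac12$. Put $L_0=2$ and
$$L_n=\left(1+\frac1{n+1}\right)T_{2^k},\qquad 2^k\leq n<2^{k+1},\quad k\geq0.$$
This sequence is strictly decreasing and satisfies \eqref{cantor}, and $l_n\geq\tau_n$.

Let $\mu$ be the measure on $K$ which gives mass $2^{-n}$ to each interval of generation $n$. An interval $I$ with $l_{n+1}\leq|I|<l_n$ meets at most two of these, so
$$\mu(I)\leq2^{1-n}=4h(\tau_{n+1})\leq4h(|I|).$$
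Thus $K$ has positive $h$-measure. Since $h(t)/t$ is non-increasing, this property is preserved by bi-Lipschitz maps, and so is the dimension. Theorem~\ref{t1} now yields the required Picard sets. Dimension $1$ is obtained from $h(t)=t\log^2(e^3/t)$, and dimension $0$ from a single point. Larger dimensions were excluded in the introduction. \qed

\section{Remarks}

\begin{remark}\label{r1}
The middle-thirds set $K\subset[0,1]$ is not a Picard set. To see this, put $r_n=3^{-3n-N}$ with a large integer $N$, and consider
$$f(z)=-2\prod_{n=1}^\infty\frac{z-a_n}{z-b_n},\qquad a_n=\frac2{3^n}+r_n\alpha_n,\quad b_n=\frac2{3^n}+r_n\beta_n,$$
where $\alpha_n\in[0,\frac19]$ and $\beta_n\in[\frac69,\frac79]$. This function is meromorphic in $\bC\setminus\{0\}$ and has an essential singularity at $0$. The intervals $[a_n,b_n]$ are disjoint, so $f$ maps the upper and lower half-planes into themselves. It takes positive values only on the intervals $(a_n,b_n)$, and it increases on each of them.

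It therefore suffices to choose $\alpha_n,\beta_n\in K$ and $\sigma_n\in K\cap[\frac29,\frac39]$ such that $f(c_n)=1$ for all $n$, where $c_n=2\cdot3^{-n}+r_n\sigma_n$. Then all zeros, poles and $1$-points of $f$ lie in $K$. The equation $f(c_n)=1$ can be written as
$$R_n:=3\sigma_n-2\alpha_n-\beta_n+e_n=0,\qquad e_n=2(\sigma_n-\alpha_n)\Big(\prod_{k\neq n}\frac{c_n-a_k}{c_n-b_k}-1\Big).$$
For $k\neq n$ the distance from $c_n$ to $[a_k,b_k]$ is at least $3^{-k}$. Hence $|e_n|$, and also the sum of the moduli of its partial derivatives with respect to all the variables $\alpha_k,\beta_k,\sigma_k$, is $O(\sum_k9^kr_k)=O(3^{-N})$, uniformly in $n$. We fix $N$ so that both are at most $\frac29$.

Now we argue as one usually does for sums of Cantor sets. We begin with $(\alpha_n,\beta_n,\sigma_n)=(\frac1{18},\frac{13}{18},\frac5{18})$. Then all variables are midpoints of intervals of length $l=\frac19$ in the construction of $K$, and $|R_n|\leq2l$ for all $n$. Suppose that this holds for some $l$. Passing to midpoints of the next generation moves each variable by $\pm l/3$. We can thereby change $3\sigma_n-2\alpha_n-\beta_n$ by any of the numbers $0$, $\pm2l/3$, $\pm4l/3$, $\pm2l$, and one of these is within $l/3$ of $-R_n$. We make this choice for all $n$ simultaneously. As $e_n$ changes by less than $l/3$, we obtain $|R_n|\leq2l/3$. In the limit all variables lie in $K$ and $R_n=0$ for all $n$.

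Together with Theorem~\ref{t1}, this shows that the class of Picard sets is not invariant under conformal maps defined near the set. Transplanting $f$ by a conformal map near $0$ shows that Theorem~\ref{t2} becomes false if the graph of $\varphi_0$ is replaced by any analytic arc.
\end{remark}

\begin{remark}
Condition (B) cannot be dropped from Theorem~\ref{t3}. The function $e^{i/z}$ omits $0$, $1$ and $\infty$ outside the set consisting of $0$ and the points $\pm1/(2\pi n)$, $n\geq1$. This set satisfies (A), but the function is not real on any interval.
\end{remark}

\begin{remark}
Apart from ensuring that $K$ has length zero, condition (A) was used only to prove \eqref{L1}. We do not know whether length zero together with (B) suffices in Theorems~\ref{t1}--\ref{t3}. Nor do we know whether \eqref{gauge} can be relaxed to $h(t)/t\to\infty$ as $t\to0$. One difficulty is that a meromorphic function in the plane which omits three values in a half-plane need not be of bounded type there \cite{HZ,TC}.
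\end{remark}

\end{document}
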